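\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\U}{{\rm U}}
\newcommand{\Ul}{{{\rm U}_q(\fl)}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
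\newcommand{\Mgr}{{\mathcal M}_{gr}}
\newcommand{\Sb}{{\overline S}}
\newcommand{\Umod}{\U\text{-}\mathbf{mod}}
\newcommand{\Ulmod}{\Ul\text{-}\mathbf{mod}}
\newcommand{\lr}{\longrightarrow}

\begin{document}

\title[Equivariant K-theory of filtered algebras]
{A nilpotent syzygy functor and the \\ equivariant K-theory of filtered algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a filtered module algebra over a quantum group. Lehrer and Zhang,
extending theorems of Quillen and of Bass and Haboush, gave conditions under
which $S$ has the same equivariant K-theory as its degree zero subalgebra. We
give a simpler proof. The required K-groups of graded modules are obtained from
the additivity theorem and a nilpotent exact functor, and the same functor proves
the regularity of $S$. The equivariant K-groups of Noetherian Koszul quantum
symmetric algebras and of quantum homogeneous spaces are also recovered.
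\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A basic principle of algebraic K-theory is that affine space has the K-groups of
a point. Quillen \cite[\S 6, Theorem 7]{Q} found a noncommutative form of this
principle: under finiteness conditions on its associated graded ring, a filtered
ring has the same K-theory as its subring of degree zero. Equivariant forms of
the principle were established by Bass and Haboush \cite{BH} for reductive
groups, and by Thomason \cite{Th} for group schemes.

When the symmetry is that of a quantum group $\U$, spaces are replaced by module
algebras, and vector bundles by equivariant projective modules. The resulting
K-theory was introduced by Lehrer and Zhang \cite{LZ}. Their main general result,
\cite[Theorem 4.3]{LZ}, is the equivariant version of Quillen's theorem. The
purpose of this paper is to give a simpler proof of that result, which appears
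below as Theorem \ref{filtered}.

The proof in \cite{LZ} is adapted from \cite{Q, BH}. Its core is the computation
of the K-groups of finitely generated graded modules over a graded algebra $T$.
There one inverts the induction functor by means of $N\mapsto N/T_+N$, and most
of the work arises because this functor is not exact. The resolution theorem is
first used to pass to modules which are acyclic for it. These are filtered by the
degrees of their generators, the subquotients are identified by a structure lemma
\cite[\S 6, Lemma 1]{Q}, and additivity is applied to the resulting filtration of
the identity functor. The regularity of the filtered algebra requires a further
argument \cite[\S 6, Lemma 4]{Q}.

We use instead the functor $N\mapsto(N_0,\dots,N_n)$, which is always exact. It
is not inverse to induction, but \emph{both composites are unipotent on
K-groups}, and this suffices. One composite is a unitriangular matrix. The other
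is $1+\Omega_*$, where $\Omega$ is a syzygy functor with $\Omega^{n+1}=0$ (see
Theorem \ref{graded}). The reduction to acyclic modules, the filtration and the
structure lemma are no longer needed. Nor is the regularity lemma, since
iterating $\Omega$ produces a finite resolution. The passage from graded to
filtered algebras, by localisation and d\'evissage for the Rees algebra, remains
Quillen's, and we include it in full. From K-theory we assume only the general
theorems on exact categories stated in Section \ref{K-facts}. No result of
\cite{LZ} is assumed.

The ingredients of our argument have precedents. The iterates of $\Omega$ give a
truncated form of Hochschild's relative bar resolution \cite{Ho}, and Quillen
applied additivity to a finite functorial resolution in his treatment of
projective bundles \cite[\S 8]{Q}. On $K_0$, recording homogeneous components
amounts to taking a Hilbert series, as in the work of Mori and Smith \cite{MSm}.
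H\"uttemann and Zhang \cite{HZ} used triangularity to simplify the K-theory of
graded \emph{projective} modules. We also mention that Mochizuki and Sannai
\cite{MSa} have carried the method of graded modules, localisation and
d\'evissage over to polynomial extensions of Noetherian abelian categories.

Two families of examples are treated in \cite{LZ}, and we recover both. For
quantum symmetric algebras (Theorem \ref{symmetric}) we make explicit the Koszul
property on which the computation rests; Example \ref{heisenberg} shows that it
cannot simply be omitted. For quantum homogeneous spaces (Theorem
\ref{homogeneous}) the result is an instance of Takeuchi's equivalence
\cite{Ta, MuS}, which we verify directly.

The paper is arranged as follows. Section \ref{definitions} contains definitions
and background. The main theorem is proved in Section \ref{filtered-algebras},
and the examples occupy Sections \ref{symmetric-algebras} and
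\ref{homogeneous-spaces}. An appendix shows that the homological hypothesis of
the main theorem may be imposed on either side.

\section{Equivariant modules and their K-theory}\label{definitions}

In this section we fix notation, following \cite{LZ}, and collect the standard
facts to be used.

\subsection{Module algebras and equivariant modules}
Let $\U=\U_q(\fg)$ be the quantum group over $\Bbbk=\C(q)$ of a reductive Lie
algebra $\fg$. We write $\epsilon$ for its co-unit, $\sigma$ for its antipode,
and $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$. Our $\U$-modules are locally finite
and of type-$(1,\dots,1)$. Such modules are semi-simple \cite[Chapter 5]{J}, and
the finite dimensional ones form the category $\Umod$. Modules are left modules
unless we say otherwise, and $\otimes$ means $\otimes_\Bbbk$.

A \emph{module algebra} is an algebra $A$ with a $\U$-module structure for which
the unit and the multiplication are $\U$-linear. An \emph{$A$-$\U$-module} is a
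module $M$ for both $A$ and $\U$ such that $x(am)=\sum(x_{(1)}a)(x_{(2)}m)$.
Those which are finitely generated over $A$ form the category $\cM(A,\U)$, which
is abelian when $A$ is left Noetherian. Its objects which are projective among
all $A$-$\U$-modules form the exact category $\cP(A,\U)$, and by definition
\[
K_i^\U(A)=K_i(\cP(A,\U)).
\]

If $A\subset T$ are module algebras and $V$ is an $A$-$\U$-module, then
$T\otimes_AV$ is a $T$-$\U$-module, with $\U$ acting through $\Delta$. An algebra
is \emph{regular} if it is left Noetherian and its finitely generated modules
have finite projective dimension.

\subsection{K-theory of exact categories}\label{K-facts}
The functors $K_i$ commute with finite products and with increasing unions of
exact categories \cite[\S 2]{Q}. We also use the following theorems
\cite[\S\S 3--5]{Q}. In the last three, $\cB$ is a full additive subcategory of
an essentially small abelian category $\cM$.

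\emph{Additivity.} If $0\to F'\to F\to F''\to0$ is an exact sequence of exact
functors between exact categories, then $F_*=F'_*+F''_*$ on K-groups.

\emph{D\'evissage.} If $\cB$ is closed under subobjects and quotients, and each
object of $\cM$ has a finite filtration with subquotients in $\cB$, then the
inclusion induces $K_i(\cB)\cong K_i(\cM)$.

\emph{Localisation.} If $\cB$ is a Serre subcategory, there is an exact sequence
\[
\cdots\to K_i(\cB)\to K_i(\cM)\to K_i(\cM/\cB)\to K_{i-1}(\cB)\to\cdots,
\]
ending with a surjection $K_0(\cM)\to K_0(\cM/\cB)$.

\emph{Resolution.} If $\cB$ is closed under extensions and kernels of
epimorphisms, and each object of $\cM$ has a finite resolution by objects of
$\cB$, then the inclusion induces $K_i(\cB)\cong K_i(\cM)$.

The resolution theorem enters only through the following comparison of
$\cP(A,\U)$ with $\cM(A,\U)$. The proof is the usual one (cf.\ \cite[\S 3]{LZ}).

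\begin{lemma}\label{projective}
An object $P$ of $\cM(A,\U)$ lies in $\cP(A,\U)$ if and only if it is a direct
summand of $A\otimes V$ for some $V$ in $\Umod$, and if and only if it is
projective over $A$. If $A$ is regular, then $K_i^\U(A)\cong K_i(\cM(A,\U))$.
\end{lemma}
\begin{proof}
By local finiteness, $P$ is generated over $A$ by a finite dimensional
$\U$-submodule $V$, so it is a quotient of $A\otimes V$. Thus the first condition
implies the second, which implies the third.

For an $A$-$\U$-module $M$, let $\U$ act on $\Hom_\Bbbk(P,M)$ by
$(xf)(m)=\sum x_{(2)}f(\sigma^{-1}(x_{(1)})m)$. The invariants are the
$\U$-linear maps. If $f$ is $A$-linear, then so is $xf$, because
\[
(xf)(am)=\sum\big(x_{(3)}\sigma^{-1}(x_{(2)})a\big)\,
x_{(4)}f(\sigma^{-1}(x_{(1)})m)=a\,(xf)(m).
\]
Restriction embeds $\Hom_A(P,M)$ in the semi-simple module $V^*\otimes M$. Hence
if $\Hom_A(P,-)$ is exact, so is $\Hom_A(P,-)^\U$. The third condition therefore
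implies the first.

If $A$ is regular, resolve an object of $\cM(A,\U)$ by modules $A\otimes V$. A
sufficiently high syzygy is projective over $A$, so the resolution theorem
applies.
\end{proof}

\section{Equivariant K-theory of graded and filtered algebras}
\label{filtered-algebras}

In this section we prove the main theorem. Apart from one final appeal to Lemma
\ref{projective}, the arguments use only that $\U$ is a Hopf algebra. In
particular they apply with $\Bbbk$ in place of $\U$, that is, to modules without
equivariant structure.

\subsection{Graded module algebras}
Let $T=\bigoplus_{p\ge0}T_p$ be a graded module algebra, and put
$A=T_0=T/T_+$. Gradings are always non-negative and, in the presence of a
$\U$-action, $\U$-stable. Write $N(-p)_m=N_{m-p}$, and let $\Mgr(T,\U)$ be the
category of finitely generated graded $T$-$\U$-modules. For a graded $T$-module
$N$, set
\[
H_j(N)=\Tor_j^T(A,N),\qquad H(N)=\bigoplus_{j\ge0}H_j(N).
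\]
We regard these simply as vector spaces, with the grading inherited from $T$ and
$N$. The word `degree' refers to this grading, never to $j$.

\begin{definition}
We call $T$ \emph{admissible} if it is left Noetherian, it is flat as a right
$A$-module, and for each finitely generated graded $T$-module $N$ the space
$H(N)$ vanishes in all large degrees.
\end{definition}

When $T$ is flat, $T\otimes_A-$ takes a free resolution of an $A$-module $V$ to a
free resolution of $T\otimes_AV$. Hence
\begin{equation}\label{induced}
H(T(-p)\otimes_AV)=H_0(T(-p)\otimes_AV)=V,\quad\text{in degree $p$}.
\end{equation}

\begin{theorem}\label{graded}
If $T$ is admissible, then for every $i\ge0$ the map
\[
\Z[t]\otimes_\Z K_i(\cM(A,\U))\lr K_i(\Mgr(T,\U)),\quad
t^p\otimes g\mapsto(T(-p)\otimes_A-)_*\,g,
\]
is an isomorphism.
\end{theorem}
\begin{proof}
Let $\cC_n\subset\Mgr(T,\U)$ be the full subcategory of those $N$ for which
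$H(N)$ vanishes in degrees $>n$. By the long exact sequence of Tor, $\cC_n$ is
closed under extensions and kernels of surjections. The union of the $\cC_n$ is
$\Mgr(T,\U)$. Consider the exact functors
\[
\begin{aligned}
b&:\cM(A,\U)^{n+1}\lr\cC_n, & (V_0,\dots,V_n)&\mapsto
\textstyle\bigoplus_{p=0}^nT(-p)\otimes_AV_p,\\
h&:\cC_n\lr\cM(A,\U)^{n+1}, & N&\mapsto(N_0,\dots,N_n).
\end{aligned}
\]
Here $b$ lands in $\cC_n$ by \eqref{induced}, and $N_p=N_{\ge p}/N_{>p}$ is
finitely generated over $A$ because $T$ is left Noetherian. It suffices to prove
that $b_*$ is bijective for each $n$. We show that $h_*b_*$ and $b_*h_*$ are both
invertible.

The $m$-th component of $hb(V_0,\dots,V_n)$ is
$V_m\oplus\bigoplus_{p<m}T_{m-p}\otimes_AV_p$. Thus $h_*b_*$ is a triangular
matrix with identity maps on the diagonal, and is invertible.

Each $N$ in $\cC_n$ is generated in degrees $\le n$, since $H_0(N)=N/T_+N$. The
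multiplication map $bhN\to N$ is therefore surjective, and we define $\Omega N$
by the exact sequence
\begin{equation}\label{syzygy}
0\lr\Omega N\lr bhN\lr N\lr0.
\end{equation}
Then $\Omega$ is a functor from $\cC_n$ to itself, and is exact by the snake
lemma. Suppose that $N$ vanishes in degrees $<p$, where $p\le n$. Then $bhN\to N$
is bijective in degrees $\le p$, so $\Omega N$ vanishes in degrees $\le p$.
Consequently, for any $N$, the module $\Omega^{n+1}N$ vanishes in degrees
$\le n$. As it is generated in these degrees,
\begin{equation}\label{nilpotent}
\Omega^{n+1}=0.
\end{equation}
Additivity applied to \eqref{syzygy} gives $b_*h_*=1+\Omega_*$, which is
invertible by \eqref{nilpotent}.
\end{proof}

\subsection{Filtered module algebras}
Let $S$ be a module algebra with an exhaustive $\U$-stable filtration
$0=F_{-1}S\subset F_0S\subset F_1S\subset\cdots$, where $1\in F_0S$ and
$F_pS\,F_rS\subset F_{p+r}S$. Put $A=F_0S$ and
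$\Sb=\bigoplus_pF_pS/F_{p-1}S$. The following is \cite[Theorem 4.3]{LZ}.

\begin{theorem}\label{filtered}
Let $\Sb$ be left Noetherian and flat as a right $A$-module, and let
$A=\Sb/\Sb_+$ have finite projective dimension as a right or as a left
$\Sb$-module. Then $S\otimes_A-$ induces isomorphisms
\[
K_i(\cM(A,\U))\stackrel{\sim}{\lr}K_i(\cM(S,\U)),\quad i\ge0.
\]
If in addition $A$ is regular, then so is $S$, and the same functor induces
isomorphisms $K_i^\U(A)\stackrel{\sim}{\lr}K_i^\U(S)$ for all $i\ge0$.
\end{theorem}

\begin{remark}
The statement in \cite{LZ} does not specify sides. Its proof uses flatness on the
right, and refers to the projective dimension of $A$ on both sides. We have
therefore allowed either. Appendix \ref{sides} is needed only for the left-hand
version.
\end{remark}

As in \cite[\S 6]{Q}, we introduce the Rees algebra
$R=\bigoplus_{p\ge0}(F_pS)z^p\subset S[z]$, where $z$ is central, $\U$-invariant
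and of degree $1$. It satisfies
\[
R_0=A,\qquad R/zR=\Sb,\qquad R/(1-z)R=S.
\]
We need two facts about it, under the hypotheses of the theorem.

\begin{lemma}\label{rees}
The algebras $\Sb$ and $R$ are admissible, and $S$ is left Noetherian and flat
as a right $A$-module.
\end{lemma}
\begin{proof}
A finitely generated graded $\Sb$-module $N$ has a resolution by graded free
modules of finite rank, so each $H_j(N)$ occupies finitely many degrees. Moreover
$H_j(N)=0$ for large $j$. This is immediate if the right module $A$ has finite
projective dimension, and follows from Lemma \ref{left} if the left module does.
Thus $\Sb$ is admissible.

Each $F_pS$ is an iterated extension of flat right $A$-modules, so $R$ and $S$
are flat. Filter $R$ by the subspaces $R\cap(F_pS)[z]$. The associated graded
algebra is isomorphic to $\Sb[z]$, which is left Noetherian. Hence so are $R$ and
its quotient $S$.

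Finally, write a finitely generated graded $R$-module as $N=F/N'$, with $F$
graded free of finite rank. Since $z$ acts injectively on $N'$, a free resolution
of $N'$ reduces modulo $z$ to one of $N'/zN'$. Hence
$\Tor^R_*(A,N')=\Tor^{\Sb}_*(A,N'/zN')$. So $H(N')$ and $H(F)$ vanish in large
degrees, and therefore $H(N)$ does too.
\end{proof}

\begin{lemma}\label{quotient}
Let $\cN\subset\Mgr(R,\U)$ consist of the modules killed by a power of $z$. The
functor $JN=N/(1-z)N$ is exact, and induces an equivalence
$\Mgr(R,\U)/\cN\simeq\cM(S,\U)$.
\end{lemma}
\begin{proof}
We have $JN=\varinjlim(N_0\stackrel{z}{\to}N_1\stackrel{z}{\to}\cdots)$. So $J$
is exact with kernel $\cN$, and the induced functor is faithful. If $M$ is
generated over $S$ by a finite dimensional $\U$-submodule $V$, then
$M=J\big(\bigoplus_p(F_pS\cdot V)z^p\big)$.

To prove fullness, let $f:JN\to JN'$ be a morphism. After dividing $N$ and $N'$
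by their $z$-power torsion, we may regard the $N_p$ and $N'_p$ as exhaustive
filtrations of $JN$ and $JN'$. The spaces $N_p\cap f^{-1}(N'_p)$ form a subobject
$N''\subset N$ with $JN''=JN$, and $f$ comes from a morphism $N''\to N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtered}]
Put $G_i=K_i(\cM(A,\U))$. Filtering by powers of $z$, we see from d\'evissage
that $K_i(\cN)=K_i(\Mgr(\Sb,\U))$. By Theorem \ref{graded} and the two lemmas,
the localisation sequence of $\cN\subset\Mgr(R,\U)$ reads
\[
\cdots\lr G_i[t]\stackrel{\delta}{\lr}G_i[t]\lr K_i(\cM(S,\U))\lr
G_{i-1}[t]\stackrel{\delta}{\lr}\cdots,
\]
with $G_{-1}=0$. As $\Sb$ is flat, the sequence
\[
0\lr R(-p-1)\otimes_AV\stackrel{z}{\lr}R(-p)\otimes_AV\lr
\Sb(-p)\otimes_AV\lr0
\]
is exact for every $V$ in $\cM(A,\U)$. By additivity, $\delta$ is multiplication
by $1-t$. It is thus injective, and the constants $G_i$ map isomorphically to its
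cokernel. Since $J(R\otimes_AV)=S\otimes_AV$, this proves the first assertion.

Now let $A$ be regular, and let $M$ be any finitely generated $S$-module. Working
with $\Bbbk$ in place of $\U$, write $M=JN$, where the graded $R$-module $N$ lies
in some $\cC_n$. By \eqref{syzygy} and \eqref{nilpotent} there is an exact
sequence
\[
0\lr bh\Omega^nN\lr\cdots\lr bh\Omega N\lr bhN\lr N\lr0.
\]
Applying $J$, we obtain a finite resolution of $M$ by modules $S\otimes_AV$ with
$V$ finitely generated. These have finite projective dimension, because $A$ is
regular and $S$ is flat. Hence $S$ is regular. The last assertion now follows
from the first, by Lemma \ref{projective} for $A$ and for $S$.
\end{proof}

\section{Quantum symmetric algebras}\label{symmetric-algebras}

We turn to the first family of examples. Let $V$ be in $\Umod$, and let $A$ be
the quotient of its tensor algebra by the ideal generated by a $\U$-submodule of
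$V\otimes V$. In \cite{LZ}, $A$ is called a \emph{quantum symmetric algebra} if,
for some basis $v_1,\dots,v_d$ of $V$, the ordered monomials
$v_1^{a_1}\cdots v_d^{a_d}$ form a basis of $A$.

Recall that $A$ is \emph{Koszul} if $\Bbbk$ has a graded free resolution whose
$j$-th term is generated in degree $j$. Priddy's theorem (\cite[Theorem 5.3]{P},
\cite[Chapter 4]{PP}) guarantees this when each $v_jv_i$ with $i<j$ is a
combination of lexicographically smaller ordered monomials. The proof of
\cite[Theorem 5.3]{LZ} rests on Priddy's theorem, and we state that result with
the Koszul property as a hypothesis.

\begin{theorem}\label{symmetric}
If $A$ is a left Noetherian Koszul quantum symmetric algebra, then $A\otimes-$
induces isomorphisms $K_i(\Umod)\cong K_i^\U(A)$ for all $i\ge0$.
\end{theorem}
\begin{proof}
Let $\beta_j$ be the rank of the $j$-th term of a resolution as above. The
Hilbert series of $A$ is $(1-t)^{-d}$, so $\sum_j\beta_j(-t)^j=(1-t)^d$ and the
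resolution is finite. Apply Theorem \ref{filtered} to $A$, filtered by degree,
and note that $\cP(\Bbbk,\U)=\Umod$.
\end{proof}

\begin{example}\label{heisenberg}
A basis of ordered monomials is not enough by itself. To see this we use the
Heisenberg algebra, a familiar source of non-Koszul quadratic algebras (cf.\
\cite{PP}). Let $\fh$ be the Lie algebra with basis $x,y,x',y',w$, in which
$[x,y]=[x',y']=w$ and all other pairs of basis elements commute. Let
$A=U(\fh)\otimes\Bbbk[e]/(e^2)$, with trivial $\U$-action. This algebra is
Noetherian. It is quadratic on $x,y,x',y',e$, since the quadratic relations
already force $w$ to be central. Take
\[
(v_1,\dots,v_5)=(x,\ y,\ e-x-y,\ x',\ y').
\]
In $A[[a,b,c]]$ we have
\[
\exp(av_1)\exp(bv_2)\exp(cv_3)=\exp(Xx)\exp(Yy)\exp(Zw)(1+ce),
\]
where $X=a-c$, $Y=b-c$ and $Z=Yc+c^2/2$. The products $X^iY^jZ^kc^l$ with
$l\in\{0,1\}$ form a basis of $\Bbbk[a,b,c]$. Comparing the two sides in each
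degree, we find that the $v_1^iv_2^jv_3^k$ form a basis of the span of the
$x^iy^jw^ke^l$. By the Poincar\'e-Birkhoff-Witt theorem, the ordered monomials in
$v_1,\dots,v_5$ then form a basis of $A$.

However, the class in $K_1^\U(A)$ of the automorphism $1+e$ of $A$ does not come
from $K_1(\Umod)$. Indeed, forget the $\U$-action, change base to
$\Bbbk[e]/(e^2)$ and take determinants. This class gives $1+e$, whereas classes
from $K_1(\Umod)$ give elements of $\Bbbk^\times$.
\end{example}

\section{Quantum homogeneous spaces}\label{homogeneous-spaces}

This section is independent of Section \ref{filtered-algebras}. We prove
\cite[Theorem 6.4 and Corollary 6.5]{LZ}, which are deduced there from results of
\cite{GZ, ZZ}. The maps we use are the unit and co-unit of Takeuchi's adjunction
\cite{Ta}. By Lemma \ref{projective} they need only be examined on free modules,
so no faithful flatness is required.

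Let $\Ul\subset\U$ be generated by the Cartan part of $\U$ and the Chevalley
generators $e_j,f_j$ for $j$ in a set $\Theta$. Let $\Ulmod$ be the semi-simple
category of its finite dimensional modules of type-$(1,\dots,1)$, with weights in
the weight lattice of $\fg$. Denote by $\cO\subset\U^*$ the algebra of matrix
coefficients of $\Umod$. For $\Xi$ in $\Ulmod$, regard the elements of
$\Xi\otimes\cO$ as linear maps $\U\to\Xi$, and set
\[
\cS(\Xi)=\{\zeta\in\Xi\otimes\cO\mid\zeta(uy)=u\zeta(y)
\text{ for all }u\in\Ul,\ y\in\U\}.
\]
The \emph{quantum homogeneous space} is the module algebra $A=\cS(\Bbbk)$, and
$\cS(\Xi)$ is an $A$-$\U$-module under
\[
(a\zeta)(y)=\sum a(y_{(1)})\zeta(y_{(2)}),\qquad(x\zeta)(y)=\zeta(yx).
\]
The ideal $I=\{a\in A\mid a(1)=0\}$ is $\Ul$-stable, so $\cE(M)=M/IM$ defines a
functor $\cP(A,\U)\to\Ulmod$.

\begin{theorem}\label{homogeneous}
The functor $\cE:\cP(A,\U)\to\Ulmod$ is an equivalence with inverse $\cS$.
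Consequently $K_i^\U(A)\cong K_i(\Ulmod)$ for all $i\ge0$.
\end{theorem}
\begin{proof}
Writing $[m]$ for a class modulo $IM$, define natural maps
\[
\begin{aligned}
\eta_M&:M\lr\cS\cE(M), & \eta_M(m)(y)&=[ym],\\
\ev_\Xi&:\cE\cS(\Xi)\lr\Xi, & \ev_\Xi[\zeta]&=\zeta(1).
\end{aligned}
\]
The first is $\U$-linear, and is $A$-linear since
$[y(am)]=\sum a(y_{(1)})[y_{(2)}m]$. The second is $\Ul$-linear since
$\zeta(u)=u\zeta(1)$. Clearly $\ev_{\cE(M)}\circ\cE(\eta_M)=\id$.

Let $M=A\otimes V$ with $V$ in $\Umod$, so that $\cE(M)=V$. View $M$ as the space
of $\phi\in V\otimes\cO$ satisfying $\phi(uy)=\epsilon(u)\phi(y)$ for $u\in\Ul$.
Then $\eta_M(\phi)(y)=\sum y_{(2)}\phi(y_{(1)})$. By the antipode identities,
this map has the inverse
\[
\zeta\longmapsto\Big(y\mapsto\sum\sigma^{-1}(y_{(2)})\zeta(y_{(1)})\Big).
\]
Hence $\eta$ is bijective on $A\otimes V$, and so $\ev$ is bijective on $V$. By
naturality the same holds for their direct summands, and $\cS$ takes summands of
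$V$ to summands of $A\otimes V$. The latter are precisely the objects of
$\cP(A,\U)$.

It remains to see that each simple $\Xi$ in $\Ulmod$ is a summand of some $V$.
Let $\mu$ be its highest weight, and let $V$ be the simple $\U$-module having
$\mu$ as an extremal weight. For $j\in\Theta$, the simple root $\alpha_j$
satisfies $(\mu,\alpha_j)\ge0$. So $\mu+\alpha_j$ is longer than $\mu$, and is
not a weight of $V$. A non-zero vector of weight $\mu$ is therefore killed by
these $e_j$, and generates a copy of $\Xi$.

Exact sequences split in both categories, so the equivalence preserves K-groups.
\end{proof}

\appendix
\section{Left and right projective dimension}\label{sides}

We supply the fact used in Lemma \ref{rees} when $A$ has finite projective
dimension as a left module. The notation is that of Section
\ref{filtered-algebras}, and no $\U$-action is involved.

\begin{lemma}\label{left}
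Let $T$ be left Noetherian and flat as a right module over $A=T_0$. If
$H_j(A)=0$ for large $j$, then there is an $m$ such that $H_j(N)=0$ for all $j>m$
and all graded $T$-modules $N$.
\end{lemma}
\begin{proof}
First, $H_j(N)$ always vanishes in degrees $<j$. Indeed, the kernel of
$T\otimes_AN\to N$ vanishes in degree $0$, so it has the form $N'(-1)$. For
$j\ge1$, \eqref{induced} shows that $H_j(N)$ embeds in $H_{j-1}(N')(-1)$, and the
claim follows by induction.

As $T$ is left Noetherian, each $H_j(A)$ occupies finitely many degrees. Choose
$m\ge0$ such that $H(A)$ vanishes in degrees $>m$. Regard an arbitrary $A$-module
$V$ as a $T$-module in degree $0$, and write $V=F/V'$ with $F$ free over $A$. In
degrees $>m$, the space $H_0(V)$ vanishes and $H_j(V)$ embeds in $H_{j-1}(V')$.
By induction on $j$, $H(V)$ vanishes in these degrees. Together with the first
paragraph, this gives $H_j(V)=0$ for $j>m$.

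For any $p$, the module $N/N_{>p}$ is a finite iterated extension of shifts of
such modules $V$, while $H(N_{>p})$ vanishes in degree $p$. Hence $H_j(N)$
vanishes in degree $p$ whenever $j>m$.
\end{proof}

\begin{thebibliography}{MSm}

\bibitem[BH]{BH} H. Bass and W. Haboush, \emph{Some equivariant K-theory of
affine algebraic group actions}, Comm. Algebra \textbf{15} (1987), 181--217.

\bibitem[GZ]{GZ} A. R. Gover and R. B. Zhang, \emph{Geometry of quantum
homogeneous vector bundles and representation theory of quantum groups. I},
Rev. Math. Phys. \textbf{11} (1999), 533--552.

\bibitem[Ho]{Ho} G. Hochschild, \emph{Relative homological algebra}, Trans.
Amer. Math. Soc. \textbf{82} (1956), 246--269.

\bibitem[HZ]{HZ} T. H\"uttemann and Z. Zhang, \emph{Triangular objects and
systematic K-theory}, arXiv:1501.05185.

\bibitem[J]{J} J. C. Jantzen, \emph{Lectures on quantum groups}, Graduate Studies
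in Mathematics \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[LZ]{LZ} G. I. Lehrer and R. B. Zhang, \emph{Quantum group actions on
rings and equivariant K-theory}, arXiv:0912.3569.

\bibitem[MSa]{MSa} S. Mochizuki and A. Sannai, \emph{Homotopy invariance of
higher K-theory for abelian categories}, arXiv:1304.3784.

\bibitem[MSm]{MSm} I. Mori and S. P. Smith, \emph{The Grothendieck group of a
quantum projective space bundle}, arXiv:math/0305276.

\bibitem[MuS]{MuS} E. F. M\"uller and H.-J. Schneider, \emph{Quantum homogeneous
spaces with faithfully flat module structures}, Israel J. Math. \textbf{111}
(1999), 157--190.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras},
University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

\bibitem[P]{P} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc.
\textbf{152} (1970), 39--60.

\bibitem[Q]{Q} D. Quillen, \emph{Higher algebraic K-theory. I}, Lecture Notes in
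Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Ta]{Ta} M. Takeuchi, \emph{Relative Hopf modules---equivalences and
freeness criteria}, J. Algebra \textbf{60} (1979), 452--471.

\bibitem[Th]{Th} R. W. Thomason, \emph{Algebraic K-theory of group scheme
actions}, Ann. of Math. Stud. \textbf{113}, Princeton Univ. Press, 1987,
539--563.

\bibitem[ZZ]{ZZ} G. Zhang and R. B. Zhang, \emph{Equivariant vector bundles on
quantum homogeneous spaces}, Math. Res. Lett. \textbf{15} (2008), 297--307.

\end{thebibliography}

\end{document}
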